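# Skew-symmetric identities of $n$-generated alternative algebras: the threshold is $2n+O(1)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shestakov proved that, in characteristic 0, a multilinear skew-symmetric polynomial that vanishes in associative algebras also vanishes in $n$-generated alternative algebras once its degree is large enough in terms of $n$. We show that the threshold lies between $2n$ and $2n+C$, where $C$ is an absolute constant. The upper bound still holds when the polynomial has arbitrarily many additional variables. We also prove that a standard identity implies Capelli identities in alternative algebras, which answers a question of Shestakov.

## 1. Introduction

The ground field $F$ has characteristic 0. Consider the polynomials that vanish in all associative algebras but not in all $n$-generated alternative algebras. By Artin's theorem they exist only for $n\ge3$. Among these polynomials, let

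- $s(n)$ be the supremum of the degrees of the multilinear skew-symmetric ones;
- $c(n)$ be the supremum of the numbers $k$ for which one of them, $f(x_1,\dots,x_k;y_1,\dots,y_r)$, is multilinear and skew-symmetric in $x_1,\dots,x_k$. The dependence on the $y_j$ is arbitrary.

Clearly $s(n)\le c(n)$.

**Previous results.** Shestakov [S2] constructed a series of skew-symmetric polynomials that vanish on $n$-generated alternative algebras beyond a degree cubic in $n$. Other particular series were found by Filippov [F] and by Shestakov and Sverchkov [SS]. The best general result I know is Shestakov's theorem [S3] that $s(n)$ is finite. His bound is a cubic polynomial in $n$ plus a multiple of a nilpotency index that depends on $n$ and is not estimated. He also asks whether the skew-symmetric identities of one degree, taken together, imply a system of Capelli identities.

**New results.**

**Theorem A.** *There is an absolute constant $C$ such that, for all $n\ge3$,*
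$$2n\le s(n)\le c(n)\le 2n+C .$$

**Theorem B.** *For each $k\ge 2$ there is an $m$ with the following property. If an alternative algebra satisfies*
$$\sum_{\sigma\in S_k}\operatorname{sgn}(\sigma)\,x_{\sigma1}(x_{\sigma2}(\cdots x_{\sigma k}))=0,$$
*then every polynomial that is multilinear and skew-symmetric in $m$ of its variables vanishes on it.*

Theorem B answers Shestakov's question, and it needs only one of the skew-symmetric identities. I do not compute $C$.

The upper bound comes from showing that the associator ideal of a finitely generated superalgebra has, up to a bounded error, only two independent odd directions (Proposition 12). The lower bound comes from a nonassociative deformation of the matrix superalgebra $M_{1|1}$.

**Results used.** Besides basic facts from [ZSSS] and Schur–Weyl duality, including its hook version [BR], we use the following. Here $\mathrm{Alt}$ is the free alternative algebra of countable rank and $D$ denotes the associator ideal. An ideal $U$ of $A$ is *nuclear* if $(U,A,A)=0$.

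- **(E1)** Let $T(\mathbb O)$ be the ideal of identities of the split octonions. The radical of $\mathrm{Alt}$ is $J=D\cap T(\mathbb O)$ [S1], and it is nilpotent [ZS].
- **(E2)** The largest nuclear ideal of $\mathrm{Alt}$ contains $[[x,y]^2,x]$ (Sverchkov; see [SS, §2] and [S3]).
- **(E3)** An associative PI-algebra has exponentially bounded codimensions [Re], and its cocharacters lie in a hook [AR].
- **(E4)** An associative algebra satisfies a Capelli identity if it satisfies a standard identity, or if it is a finitely generated PI-algebra [K1, K2].
- **(E5)** A finitely generated alternative nil algebra of bounded index is nilpotent (Shirshov; see [ZSSS]).
- **(E6)** An ideal $I$ of a unital free associative algebra $\mathcal F=T(W)$ is a free right module. Its rank is finite if $W$ and $\mathcal F/I$ are finite-dimensional. The universal derivation embeds $I/I^2$ in $\mathcal F/I\otimes W\otimes\mathcal F/I$ (Cohn, Lewin; see [L]).

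## 2. Operators on alternative superalgebras

Ideals, bimodules and generators of superalgebras are homogeneous. A $\mathcal V$-superalgebra is one whose Grassmann envelope lies in the variety $\mathcal V$. We write identities in ungraded form and apply their linearizations with the usual sign rule. Brackets are supercommutators.

A *polynomial evaluated on a superalgebra* is an ordinary polynomial whose variables are declared even or odd. The word *alternating* has its ordinary meaning, also for odd variables. A *triple* of a multilinear polynomial is a set of three odd variables in which it is alternating. Different alternating sets are always taken to be disjoint. A *$D$-polynomial* is a multilinear polynomial in the ideal generated by associators.

On an alternative bimodule put
$$L_am=am,\qquad R_am=(-1)^{|a||m|}ma,\qquad \Delta(a,b)m=(a,b,m),$$
and let $V_a=L_a+R_a$ and $H_a=L_a-R_a$. Then
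$$L_{ab}=L_aL_b+\Delta(a,b),\quad R_{ab}=R_bR_a-\Delta(a,b),\quad [L_a,R_b]=\Delta(a,b),\tag1$$
$$[V_a,V_b]=H_{[a,b]}-2\Delta(a,b),\quad [H_a,H_b]=H_{[a,b]}-6\Delta(a,b),\quad [H_a,V_b]=V_{[a,b]},\tag2$$
$$[\Delta(a,b),V_c]=V_{(a,b,c)},\qquad[\Delta(a,b),H_c]=H_{(a,b,c)}-2\Delta([a,b],c),\tag3$$
$$3\big(\Delta(a,b)H_c+H_c\Delta(a,b)\big)=2\textstyle\sum_{\rm cyc}H_a\Delta(b,c)-H_{(a,b,c)},\tag4$$
$$\Delta(ab,c)+\Delta(bc,a)+\Delta(ca,b)=H_{(a,b,c)},\tag5$$
$$\Delta(a,b)^2=L_{[a,b]}\Delta(a,b).\tag6$$
These identities are classical. Formulas (1) and (2) follow directly from the alternative laws. Formula (3) says that $H_{[a,b]}-3\Delta(a,b)$ is a derivation. Formulas (4) and (5) follow from the skew-symmetry of Kleinfeld's function $(wx,y,z)-x(w,y,z)-(x,y,z)w$. Formula (6) is the identity $(a,b,(a,b,c))=[a,b](a,b,c)$.

We often use two consequences.

- **(F1)** By (1), a multilinear polynomial is a combination of terms $Wx$. Here $x$ is any prescribed one of its variables, and $W$ is a word in the operators $L,R$ of the other variables.
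- **(F2)** By (3) and (4), a $D$-polynomial is a combination of terms $W(x,x',x'')$, where $x,x',x''$ are variables.

**Lemma 1.** *Let $U$ be a nuclear ideal of $A$. A $D$-polynomial with an argument in $U$ vanishes. If $A/D(A)$ is a free associative algebra over a field, then $U^2\cap D(A)=0$.*

*Proof.* The first statement follows from the standard equalities $UD=DU=0$. By (E6), choose $u_i\in U$ whose images form a right basis of $(U+D)/D$. Every element of $U^2$ has the form $\sum u_iv_i$ with $v_i\in U$. If it lies in $D$, then all $v_i\in D$, so it is zero. ∎

For odd $z$ put $\delta_z=\Delta(z,z)$. For a generating set $Y$, let $Y^*$ consist of the odd elements of $Y$ and their pairwise sums.

**Lemma 2.** *Let $Y$ generate $A$, and let $E$ be the unital algebra generated by all $L_a,R_a$ on a bimodule. Filter $E$ by giving $L_a,R_a$ weight 2 and $\Delta(a,b)$ weight 3.*

*(a) In $\operatorname{gr}E$, a product of $\Delta$'s is super skew-symmetric in all its arguments. The algebra $\operatorname{gr}E$ is spanned by the products*
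$$L_aR_b\,\Delta(u,y_1)\Delta(y_2,y_3)\cdots\Delta(y_{2l-2},y_{2l-1}),$$
*where $a,b,u$ are monomials, $y_i\in Y$, $l\ge0$, and $L_a$ or $R_b$ may be absent. The rewriting preserves the multidegree in $Y$.*

*(b) Let $Y$ be finite. Suppose that every $\delta_z$, $z\in Y^*$, is integral over a commutative algebra $\Gamma$ of even operators commuting with $E$. Then $E$ lies in the $\Gamma$-span of products of boundedly many operators $L_a,R_a$ with $a\in A$.*

*Proof.* By (1)–(3), the commutator of any two of the weighted generators has weight at most 3. So $\operatorname{gr}E$ is supercommutative. In it, $L_aL_b=R_aR_b=0$ by (1). Linearizing (6) gives $\Delta(a,b)\Delta(a,c)=0$, which is the skew-symmetry. By (5), $\Delta(ab,c)=\Delta(a,bc)+\Delta(b,ca)$ in $\operatorname{gr}E$. This reduces all arguments but one to generators and proves (a).

An even generator occurs at most once among the $y_i$. For odd $y,y'\in Y$, the operator $\Delta(y,y')$ is a combination of the $\delta_z$ with $z\in Y^*$. So for large $l$ the product is a combination of terms containing a high power of some $\delta_z$, and integrality lowers the weight. This proves (b). ∎

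**Lemma 3.** *Let $Y$ generate $A$, let $z$ be odd, and put $t=z^2$ and $\delta=\delta_z$. Suppose that $(z,z,y)=(z,t,y)=0$ for all $y\in Y\cup\{z\}$. Then the following hold on every bimodule.*

*(a) The operators $L_t,R_t,\delta$ commute with $L_z,R_z$. Moreover $V_z^2=H_t-\delta$, $H_z^2=H_t-3\delta$ and $\delta H_t=0$.*

*(b) The operator $\delta^3$ is central in $E$. If $\delta$ is invertible, then $\delta$ is central.*

*Proof.* We have $[t,z]=0$, and $\Delta(t,z)=0$ by (5). So (1) and (2) give all of (a) except its last equality. Formula (4) at $(z,z,t)$ gives $6\delta H_t=2\delta H_t$, so $\delta H_t=0$.

Let $y\in Y$. After multiplying by a Grassmann generator we may assume that $y$ is even. Put $\omega=\Delta(t,y)$. By (3),
$$[\delta,V_y]=0,\qquad[\delta,H_y]=-4\omega,\qquad[\omega,V_z]=0.$$
By (4) at $(t,y,t)$, the operator $\omega$ anticommutes with $H_t$. Since it commutes with $V_z^2=H_t-\delta$, we get $[\delta,\omega]=2H_t\omega=-2\omega H_t$. Hence
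$$\delta^2\omega=\delta\omega\delta=\omega\delta^2.$$
Formula (4) at $(t,y,z)$ reads $3\omega H_z=-H_z\omega+2H_t\Delta(y,z)$. Therefore $3\delta\omega H_z=-H_z\delta\omega$, and so $9\delta\omega H_z^2=H_z^2\delta\omega$. By (a) this says $-27\delta^2\omega=-3\delta^2\omega$. Thus $\delta^2\omega=\delta\omega\delta=\omega\delta^2=0$, which gives (b). ∎

Let $\mathfrak n=\mathfrak n(A)$ be the ideal generated by the odd part $A_1$. Let $N=N(A)$ be the ideal generated by $(\mathfrak n,A,A)$. By Lemma 1, $N$ contains every value of a $D$-polynomial with an argument in $\mathfrak n$. In particular $(D\cap\mathfrak n)^2\subseteq N$.

**Lemma 4.** *If $A$ is finitely generated over a commutative $F$-algebra, then $N(A)$ is nilpotent.*

*Proof.* First let $B$ be any alternative superalgebra, and let $P\subseteq N(B)$ be an ideal with $P\mathfrak n=\mathfrak nP=0$. We claim that every operator word with eight letters from $P$ vanishes on every $B$-bimodule.

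For $n\in\mathfrak n$ and $p\in P$, the operator $\Delta(n,p)$ is central by (3). By (5),
$$\Delta(na,p)=\Delta(n,ap),\qquad\Delta(an,p)=\Delta(n,pa).$$
By (6), the function $\varphi(n;p,p',p'')=\Delta(n,p)\Delta(p',p'')$ is skew-symmetric in $p,p',p''\in P$. The displayed formulas then show that left multiplication by $a$ in one of these three slots has the same effect as right multiplication by $a$ in any other. Since there are three slots, $\varphi(n;ap,p',p'')=\varphi(n;pa,p',p'')$.

So $\{n:\varphi(n;P,P,P)=0\}$ is an ideal containing $[\mathfrak n,B]$. It contains $N(B)$, because $6(a,b,c)=\sum_{\rm cyc}[[a,b],c]$. Hence $\Delta(P,P)$ generates an ideal of operators with square zero.

Modulo this ideal, a word with four letters from $P$ vanishes. Indeed, in its normal form from Lemma 2(a), either two of these letters lie in one monomial, which is then zero, or two arguments of the $\Delta$'s lie in $P$. In the second case we move them into the same factor and use induction on the weight. The claim follows.

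Now put $N_1=N(A)$ and $N_{i+1}=\mathfrak nN_i+N_i\mathfrak n$. For large $i$, the ideal $N_i$ is spanned by values of $D$-polynomials at generators, with some odd generator repeated nine times. Such a value comes, by the sign rule, from a polynomial skew-symmetric in nine variables. That polynomial lies in $D\cap T(\mathbb O)=J$. So $N_i$ lies in the verbal ideal $J(A)$, which is nilpotent by (E1).

Start with the filtration of $A$ by the powers of $J(A)$. Refine it by applying the claim to the image of $N_i$ in $A/(N_{i+1}+J(A))$, for decreasing $i$. The result is a finite filtration by ideals whose factors are annihilated by $N(A)$. ∎

## 3. PI varieties

Call a variety $\mathcal V$ of alternative algebras *PI* if it does not contain all associative algebras.

Call a sequence of $S_k$-modules $M(k)$ *tame* if $\dim M(k)$ is exponentially bounded and, for some $p$, all constituents $\lambda$ satisfy $\lambda_{p+1}\le p$. Tameness passes to subquotients and extensions. By the Littlewood–Richardson rule it also passes to induction products. We apply the term to algebras through their multilinear parts.

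**Proposition 5.** *The free algebra of a PI variety $\mathcal V$ is tame.*

*Proof.* Let $T\subseteq\mathrm{Alt}$ be the ideal of identities of $\mathcal V$, and put $T'=T\cap T(\mathbb O)$. Since $\mathrm{Alt}/D$ is a domain, $T'\not\subseteq D$. The modular law gives $T'+J=(T'+D)\cap T(\mathbb O)$. So $\bar A=\mathrm{Alt}/(T'+J)$ is tame, by (E3) and because $\dim\mathbb O=8$.

Let $\mathcal F$ be the free associative algebra on the symbols $L_x,R_x$, where $x$ runs over the variables. Let $I$ be the ideal of elements that act as zero on all $\bar A$-bimodules. By Lemma 2(a), $\operatorname{gr}(\mathcal F/I)$ is a quotient of the tensor product of an exterior algebra and three copies of $F\oplus\bar A$. So $\mathcal F/I$ is tame.

By (E6), $I/I^2$ is tame, and hence so is every $\mathcal F/I^s$. If $J^s=0$, then $I^s$ annihilates $\mathrm{Alt}/T$. Now apply (F1). ∎

**Proposition 6.** *Let $S$ be a finitely generated superalgebra in a PI variety. There is a $d$ such that every multilinear polynomial alternating in $d$ even variables vanishes on $S$.*

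*Proof.* Let $E$ be the operator algebra of $\bigoplus_{j\ge0}N^j/N^{j+1}$, where $N^0=S$. By Lemmas 3 and 2(b), $E$ is spanned over its centre by products of at most $l$ operators $L_a,R_a$, for some $l$.

We look for an identity $\sum_{\sigma\in S_e}\gamma_\sigma w_{\sigma1}\cdots w_{\sigma e}=0$ valid for all such products $w_i$. There are at most $c_1^e$ patterns of lengths, letters $L,R$ and parities. For each pattern, applying the sum to one more variable gives a multilinear polynomial of degree at most $le+1$. By Proposition 5, at most $c_2^e$ linear conditions on the $\gamma_\sigma$ make it vanish. Since $e!>(c_1c_2)^e$ for large $e$, the algebra $E$ is PI.

By Lemma 4, the multiplication algebra of $S$ is a nilpotent extension of $E$. It is finitely generated by (1). So it satisfies a Capelli identity of some order $r$, by (E4).

Take $d=2r$. In each term $Wx$ from (F1), at least $r$ of the alternating variables occur in $W$ with the same letter $L$ or $R$. Alternation kills this term. ∎

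We write $\mathbb S_\mu$ for the Schur functor of a partition $\mu$.

**Lemma 7.** *Let $\mathcal V$ be PI, and take $p$ as in Proposition 5. Let $S$ be the free $\mathcal V$-superalgebra on even $e_1,\dots,e_p$ and odd $z_1,\dots,z_p$. Put $Z=\operatorname{span}(z_j)$, and take $d$ as in Proposition 6.*

*Suppose that a multilinear polynomial $f$, skew-symmetric in $k$ variables, is nonzero on some $n$-generated algebra in $\mathcal V$. Then the $GL(Z)$-module $S$ contains some $\mathbb S_\mu(Z)$ with $\mu_1\le n$ and $|\mu|>k-d$. If $f$ is a $D$-polynomial, this module can be found in $D(S)$.*

*Proof.* Let $\Omega$ be the free supercommutative algebra on even $\alpha_{ij}$ and odd $\xi_{ij}$, where $i\le n$ and $j\le p$. Map the free $\mathcal V$-algebra on $a_1,\dots,a_n$ to $(\Omega\otimes S)_0$ by
$$a_i\mapsto\textstyle\sum_j\alpha_{ij}\otimes e_j+\sum_j\xi_{ij}\otimes z_j .$$
This map is injective by hook Schur–Weyl duality. Indeed, on the $\lambda$-isotypic part it is tensoring with the identity element of $\mathbb S_\lambda(F^{p|p})^*\otimes\mathbb S_\lambda(F^{p|p})$, which is nonzero when $\lambda_{p+1}\le p$.

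So $f$ has a nonzero $GL(Z)$-invariant value $h\in\Omega\otimes S$. Expand its $k$ skew-symmetric arguments by degree in the $\xi$'s. Components of degree zero lie in $F[\alpha]\otimes S_0$. By Proposition 6, a nonzero term has fewer than $d$ of them. Hence $h$ has a nonzero component of some degree $r>k-d$.

Finally,
$$\Lambda^r(F^n\otimes Z^*)=\bigoplus_{|\mu|=r}\mathbb S_{\mu'}(F^n)\otimes\mathbb S_\mu(Z^*),$$
and only partitions with $\mu_1\le n$ occur. The invariant $h$ pairs one of these summands with a copy of $\mathbb S_\mu(Z)$ in $S$. If $f$ is a $D$-polynomial, then $h\in\Omega\otimes D(S)$. ∎

## 4. Proof of Theorem B

Let $\mathcal V$ be defined by the given identity, and take $S$ as in Lemma 7. By that lemma it suffices to show that all monomials of large degree in $Z$ vanish in $S$. By (E4), they lie in $D(S)$, and hence in $N$.

We first show that each $\delta_z$, $z\in Z$, is nilpotent on each $N^j/N^{j+1}$. In a $\mathcal V$-superalgebra, the right-normed $k$-th power of every odd element is zero. So $t=z^2$ is nilpotent modulo $N$. By Lemma 3(a), $L_t$ and $R_t$ generate a nilpotent ideal in the algebra generated by $L_z,R_z$. We work modulo this ideal.

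Linearize $z(z(\cdots z))=0$ in the direction of an odd element $m$; an even $m$ is first multiplied by a Grassmann generator. All terms except $L_z^{k-2}(zm+mz)$ come from the ideal. So $L_z^{k-2}H_z\equiv0$. Since $L_z^2\equiv-\delta_z$ and $H_z^2\equiv-3\delta_z$, we get $\delta_z^{k-1}\equiv0$. Thus $\delta_z$ is nilpotent.

By Lemma 2(b), the operator algebra of $N^j/N^{j+1}$ is spanned by products of boundedly many $L_a,R_a$ with $a\in S/N$. These products have bounded degree in $Z$. So every operator word of large degree in $Z$ maps $N^j$ into $N^{j+1}$, for all $j$. Lemma 4 and (F1) finish the proof. ∎

## 5. Finite-dimensional superalgebras

In this section $A$ is a finite-dimensional alternative superalgebra over an algebraically closed field $K\supseteq F$. Let $M$ be a composition factor of the bimodule $A$. Its annihilator $\operatorname{Ann}M=\{a:aM=Ma=0\}$ is an ideal, and it contains $N(A)$ by Lemma 4. So Lemma 3 applies on $M$ for every odd $z$.

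The next lemma is a weak form of the classification of Shestakov and Trushina [ST]. We give a direct proof.

**Lemma 8.** *One of the following holds.*

*(i) All $\delta_z$ are nilpotent on $M$, and $A/\operatorname{Ann}M$ has no nonzero solvable ideal.*

*(ii) There is a nonzero linear form $c$ on $A_1$ such that $\delta_z=c(z)^2$ on $M$ for all odd $z$, and $\ker c\subseteq\operatorname{Ann}M$.*

*Proof.* By Schur's lemma, each $\delta_z^3$ is a scalar.

Suppose first that all these scalars vanish. Let $P$ be an ideal of $A/\operatorname{Ann}M$ with $P^2=0$, and consider the nonunital algebra generated by $L_P,R_P$. The operators $\Delta(p,p')$ are supercentral in it by (3). Each of them is nilpotent: by (6) if $p,p'$ are even, by supercentrality if their parities differ, and by polarization if they are odd. Modulo these operators, any product of three generators vanishes by (1).

So this algebra is nilpotent. Hence the submodule $PM+MP$ is proper, and therefore zero. This gives (i).

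Now suppose that some $\delta_z$ is invertible. Then $\delta_v$ is a scalar for $v$ in a dense subset of $A_1$, by Lemma 3(b). So $\Delta(v,v')$ is a scalar for all odd $v,v'$. Also $H_z^2=-3\delta_z$ is invertible. Formula (4) at $(z,z,v)$ gives $\delta_zH_v=\Delta(z,v)H_z$.

Let $v$ be odd with $\Delta(z,v)=0$. Then $H_v=0$, and (4) at $(a,z,v)$ gives $\Delta(v,a)=0$ for all $a$. By (2),
$$[V_v,V_a]=[H_v,H_a]+4\Delta(v,a)=0,\qquad [H_a,V_v]=\pm[H_v,V_a]=0.$$
So $V_v$ is supercentral and has square zero, which forces $V_v=0$. Take $c(v)=\Delta(z,v)/\sqrt{\delta_z}$. ∎

**Proposition 9.** *There is an $m$ such that every $D$-polynomial with $m$ triples vanishes on $A$.*

*Proof.* Adjoin a unit, and use induction on the dimension among unital superalgebras.

Call an ideal $I$ *small* if some subspace $Q\subseteq A_1$ of codimension at most 2 annihilates all composition factors of $I$. A multilinear polynomial with enough triples vanishes whenever one argument lies in a small ideal. To see this, apply (F1) at that argument and use a basis of $A_1$ adapted to $Q$. Every triple not containing that argument contributes an operator from $Q$.

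Let $\mathcal R/D(A)$ be the Jacobson radical of $A/D(A)$, and put $\bar A=A/\mathcal R$. The ideal $\mathcal R\cap\mathfrak n$ is solvable modulo $N(A)$. Hence $\mathcal R_1$ annihilates all factors of type (i).

Write $1=e_1+\dots+e_r$ with primitive orthogonal even idempotents, and let $A_{ij}$ be the Peirce spaces. Every even element of $A_{ii}$ is a scalar plus a nilpotent element. So the semisimple superalgebra $\bar A_{ii}$ is $0$, $K$, or $K+Ku$ with $u$ odd and $u^2=1$.

The Peirce rules are $A_{ij}A_{jk}\subseteq A_{ik}$ and $A_{ij}^2\subseteq A_{ji}$, with all other products zero. Together with the skew-symmetry of the associator, they give a standard fact. An associator of Peirce elements vanishes unless

- all three lie in one $A_{ii}$; or
- two lie in the same $A_{ij}$, $i\ne j$, and the third has both indices in $\{i,j\}$.

In particular, for any even idempotent $e$, the off-diagonal Peirce spaces of $e$ are associative modules over $eAe$. So $D(eAe)$ is annihilated by the other three Peirce spaces of $e$. We evaluate our polynomial at Peirce elements.

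*Case $r\ge3$.* By (F2) and these facts, the value is zero unless all arguments lie in one subalgebra $(e_i+e_j)A(e_i+e_j)$. Induction applies.

*Case $r=2$.* Induction handles evaluations with all arguments in $A_{11}+A_{22}$.

For $a\in A_{11}$ and $u,v\in A_{12}$, the equality $(a,u,v)=(u,v,a)$ reads $(au)v=(uv)a$. Applying it twice gives $(uv)[a,b]=0$ for $a,b\in A_{11}$.

Suppose that some $A_{ii}$ contains an odd element whose square is invertible in $A_{ii}$. The last identity and its symmetric versions give $A_{12}^2=A_{21}^2=0$. Then all associators with an off-diagonal argument vanish, and so do all remaining evaluations.

Otherwise each $\bar A_{ii}$ is $K$ or $0$. Then $\bar A$ is $0$, $K$, $K^2$ or $M_2(K)$, and $\dim\bar A_1\le2$. It suffices to show that the ideal
$$I=A_{12}+A_{21}+A_{12}A_{21}+A_{21}A_{12}$$
has no factor of type (ii), since it is then small. On such a factor, $\delta_z$ would be a nonzero scalar for some Peirce element $z$.

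If $z\in A_{ii}$, then $\delta_zI=0$ by the associativity relations above. If $z$ is off-diagonal, use the $\mathbb Z/3$-grading in which $A_{ij}$ has degree $j-i$. Then $\delta_z$ has nonzero degree, so it cannot be a nonzero scalar.

*Case $r=1$.* Here $\dim\bar A_1\le1$. If there is no factor of type (ii), then $A$ is small. Otherwise, let $c_1,\dots,c_l$ be the forms of the factors of type (ii). Choose an odd $z$ at which distinct quadratic forms among $0$, $c_i^2$, $c_i^2+c_j^2$ take distinct values.

The operator $H_{z^2}$ is nilpotent. So the derivation $2H_{z^2}-3\delta_z$ has the single eigenvalue $0$ on factors of type (i), and $-3c_i(z)^2$ on the others. Index its generalized eigenspaces $A^q$ by the forms $q\in\{0,c_1^2,\dots,c_l^2\}$, and put $A^q=0$ for all other forms. Then $A^qA^{q'}\subseteq A^{q+q'}$. This product is zero if $q,q'$ are linearly independent, because then $q+q'$ has rank 2.

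By (F1) it follows that, for each line $\ell$ of quadratic forms,
$$I_\ell=\sum_{0\ne q\in\ell}\big(A^q+A^qA^{-q}\big)$$
is an ideal. Its factors of type (ii) have proportional forms $c$. So it is small, with $Q=\mathcal R_1\cap\ker c$. Evaluations with all arguments in the proper subalgebra $A^0$ are handled by induction. ∎

## 6. Finitely generated superalgebras

The next proof adapts Kemer's index [K3] and the trace operators of Razmyslov and Zubrilin [Ra, Z].

**Proposition 10.** *Let $A$ be a superalgebra in a PI variety, generated by a finite set $Y$ over a finitely generated commutative $F$-algebra $\Gamma_0$. Suppose that each $\delta_z$, $z\in Y^*$, is integral over $\Gamma_0$ on $A$. Then, for some $m$, every $D$-polynomial with $m$ triples vanishes on $A$.*

*Proof.* Suppose not. An *$a$-set* will mean an alternating set of $a$ even variables.

**Step 1: the index.** Let $a\ge0$ be maximal such that, for every $m$, some $D$-polynomial with $m$ triples and $m$ $a$-sets is nonzero on $A$. It exists by Proposition 6. Let $s\ge0$ be maximal such that these polynomials can be chosen to have, in addition, $s$ $(a+1)$-sets. It exists by the maximality of $a$. Call the chosen polynomials $f_m$. There is an $m_0$ such that

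> $(*)$ every $D$-polynomial with $m_0$ triples, $m_0$ $a$-sets and $s+1$ $(a+1)$-sets vanishes on $A$.

Let $X$ be a set of variables divided into $m_0$ odd blocks of size 3, $m_0+2$ even blocks of size $a$, and $s$ even blocks of size $a+1$. Let $\Phi$ be the free alternative $\Gamma_0$-superalgebra on $Y\cup X$.

For $g\in D(\Phi)$, take the part of $g$ that is multilinear in $X$ and alternate it in every block. Regard the result as a function of $X$ on $A$, and call this function $\rho(g)$. Let $\mathcal K$ be the image of $\rho$. For $m\ge m_0+2$, the polynomial $f_m$ has a value $g_m\in D(\Phi)$, at the elements of $X$ and at monomials in $Y$, with $\rho(g_m)\neq0$.

**Step 2: traces.** Fix two even blocks $x,x'$ of size $a$. Let $w$ be an even polynomial in $Y$. Define operators $\tau_i(w)$ on $\mathcal K$ by
$$\varphi\big((1-\lambda L_w)x_1,\dots,(1-\lambda L_w)x_a\big)=\sum_{i=0}^a(-\lambda)^i\big(\tau_i(w)\varphi\big)(x).$$

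These operators commute. By $(*)$, alternating $\varphi$ in any $a+1$ of the variables $x\cup x'$ gives zero. So $\varphi$ has type $(2^a)$ in these variables, and therefore $\varphi(x;x')=\varphi(x';x)$, as for $\det x\cdot\det x'$. The same holds for $\tau_i(w)\varphi$. Hence $\tau_i(w)$ can be computed on either block, and operators computed on different blocks commute.

Next let $\varphi(x;y)$ be a function of the same kind with one additional even argument $y$. By $(*)$,
$$\varphi(x;y)=\sum_{j=1}^a\varphi(x_1,\dots,x_{j-1},y,x_{j+1},\dots,x_a;x_j).$$
Apply this to the function $\varphi((1-\lambda L_w)x;y)$, and then replace $y$ by the power series $(1-\lambda L_w)^{-1}y$. The right side has degree less than $a$ in $\lambda$. Taking the coefficient of $\lambda^a$ and putting $y=w$ gives
$$\sum_{i=0}^a(-1)^i\tau_i(w)\,\varphi(x;w^{a+1-i})=0.\tag7$$

**Step 3: a finite module.** Take the free alternative $F$-superalgebra on $Y$ and impose $w^{a+1}=0$ for all even $w$. By (E5), the resulting algebra is nilpotent modulo $\mathfrak n$ and also modulo $D$. Let $b$ bound both nilpotency indices.

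Let $\Gamma\subseteq\operatorname{End}\mathcal K$ be generated over $\Gamma_0$ by the $\tau_i(w)$ with $\deg w\le b$. It is commutative and finitely generated, since $\tau_i(w)$ depends polynomially on $w$.

Extend $\rho$ linearly to $D(\Gamma\otimes_{\Gamma_0}\Phi)$. Let $\Phi'$ be the quotient of $\Gamma\otimes_{\Gamma_0}\Phi$ by the largest ideal contained in $\ker\rho$. All the $g_m$ remain nonzero in $\Phi'$, and $\Phi'/D(\Phi')$ is a free associative $\Gamma$-algebra.

Let $U$ be the largest nuclear ideal of $\Phi'$. An element maps into $U$ if $\rho$ kills all values of $D$-polynomials having it as an argument. So $U$ contains:

- the monomials with a repeated letter of $X$;
- the elements $\sum_i(-1)^i\tau_i(w)w^{a+1-i}$ with $\deg w\le b$, by (7);
- $\pi(\delta_z)\Phi'$, whenever $z\in Y^*$ and $\pi\in\Gamma_0[\lambda]$ satisfies $\pi(\delta_z)A=0$.

Thus the ideal $(X)$ is nilpotent modulo $U$. Since $\delta_zU=0$, it follows that every $\delta_z$ with $z\in(Y\cup X)^*$ is integral on $\Phi'$.

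We claim that $Q=\Phi'/U$ is a finite $\Gamma$-module. The polarizations of the second family of relations reduce monomials of degree at least $b$ to lower degree, both in $Q/((X)+\mathfrak n)$ and in $Q/((X)+D)$. So these two algebras are finite. The kernel $I$ of the map from $Q$ to their product is solvable by Lemma 4, and $Q/I$ is finite.

As $\Gamma$ is Noetherian, $I$ is a finitely generated ideal. By Lemma 2(b), the operator algebra of the $Q/I$-bimodule $I/I^2$ is finite. So $Q/I^2$ is finite. Repeating this along the derived series of $I$ proves the claim.

By (F2), $D(\Phi')$ is a finitely generated $Q$-bimodule. So it too is a finite $\Gamma$-module, by Lemma 2(b).

**Step 4: passage to a field.** By primary decomposition, $D(\Phi')$ embeds in a finite sum of modules $D(\Phi')\otimes_\Gamma\Gamma'$, where each $\Gamma'=\Gamma_{\mathfrak p}/\mathfrak p^l\Gamma_{\mathfrak p}$ is Artinian local. Since $\Phi'/D(\Phi')$ is a free module, these modules are the associator ideals of the algebras $\Phi'\otimes_\Gamma\Gamma'$. Choose one in which infinitely many $g_m$ survive.

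Extend a coefficient field of $\Gamma'$ containing $F$ to its algebraic closure $K$. We obtain a finitely generated $K$-superalgebra $\Phi''$ in which infinitely many $g_m$ survive. Its associator ideal is finite-dimensional, and it has a nuclear ideal of finite codimension.

Write $\Phi''=\Psi/I'$, where $\Psi$ is a finitely generated free alternative $K$-superalgebra. Put $\Psi'=\Psi/(I'\cap D(\Psi))$. Then $D(\Psi')\cong D(\Phi'')$, so the preimage $U'\subseteq\Psi'$ of that nuclear ideal is nuclear.

By Lemma 1, $U'^2\cap D(\Psi')=0$. By (E6), $\Psi'/U'^2$ is finite-dimensional. Infinitely many $f_m$ are nonzero on it, which contradicts Proposition 9. ∎

We now remove the integrality hypothesis. For a finite generating set $Y$, let $Z$ be the span of its odd elements. Let $\mathcal N$ be the finite-dimensional span of the associators $(z,a,b)$, where $z\in Z$ and $a,b$ are monomials in $Y$ of degree at most 2.

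**Lemma 11.** *Let an alternative $\Gamma_0$-superalgebra $B$ be generated by $Y$ and $v_1,\dots,v_j$, and let $z\in Z$. Suppose that $\mathcal N=0$ in $B$, that the ideal $I$ generated by the $v_i$ is nilpotent, and that $\delta_z^3v_i\in\Gamma_0v_i$ for all $i$. Then $\delta_z$ is integral over $\Gamma_0$ on $B$.*

*Proof.* By Lemma 3, $\delta_z^3$ commutes with all multiplications on $B/I$ and on each $I^k/I^{k+1}$. So it is zero on $B/I$ and integral on $I/I^2$. We continue by induction on $k$.

For $k\ge2$, the module $I^k/I^{k+1}$ is spanned by the products $uv$ with $u\in I^h$, $v\in I^{k-h}$ and $0<h<k$. By (3), $\delta_z$ is a derivation of the Jordan product. So it is integral on the span of the products $u\circ v$. Since $\delta_z^3$ is central, $\delta_z$ is also integral on the submodule they generate.

Modulo this submodule, $uv\equiv-vu$. The skew-symmetry of $(a,u,v)$ then gives successively
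$$(au)v\equiv u(av),\quad(ua)v\equiv u(va),\quad a(uv)\equiv(ua)v,\quad(uv)a\equiv(au)v.$$
Since $\Delta(a,b)=[L_a,R_b]=[R_a,L_b]$, we get $\delta_z(uv)\equiv(\delta_zu)v$. So $\delta_z$ is integral on the quotient as well. ∎

**Proposition 12.** *Let $S$ be the free superalgebra of a PI variety $\mathcal V$ on a finite set $Y$. Then $\mu_3$ is bounded over all constituents $\mathbb S_\mu(Z)$ of $D(S)$.*

*Proof.* Let $D_j$ be spanned by the values of $D$-polynomials with $j$ arguments in $\mathcal N$ and the others in $Y$. These spaces form a descending $GL(Z)$-stable filtration of $D_0=D(S)$. It is finite by Lemma 4.

Fix $j$, and fix parities for new variables $v_1,\dots,v_j$. Let $P$ be the quotient of the free $\mathcal V$-superalgebra on $Y\cup\{v_i\}$ by

- all monomials with a repeated $v_i$, and
- all values of $D$-polynomials with an argument in $\mathcal N$.

Let $M$ be the part of $D(P)$ that is multilinear in $v_1,\dots,v_j$. Substituting elements of $\mathcal N$ for the $v_i$ gives a well-defined equivariant map
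$$M\otimes\mathcal N_{|v_1|}\otimes\dots\otimes\mathcal N_{|v_j|}\to D_j/D_{j+1}.$$
As the parities vary, the images span $D_j/D_{j+1}$. Tensoring with a fixed finite-dimensional polynomial module adds boundedly many boxes. So it suffices to bound $\mu_3$ in $M$.

For $z\in Y^*$, let $\phi_{i,z}$ be the endomorphism of $M$ induced by $v_i\mapsto\delta_z^3v_i$. These endomorphisms commute. Indeed, by Lemma 3, $[\delta_z^3,\delta_{z'}^3]v_i$ lies in the ideal generated by $\mathcal N$, which is nuclear in $P$.

Let $\Gamma_0=F[\gamma_{i,z}]$ be a polynomial ring. Let $P'$ be the quotient of $\Gamma_0\otimes P$ by all values of $D$-polynomials with an argument $\delta_z^3v_i-\gamma_{i,z}v_i$. Letting $\gamma_{i,z}$ act as $\phi_{i,z}$ gives a retraction $\Gamma_0\otimes M\to M$ that kills these relations. Hence $M$ embeds in $P'$.

In $P'$, the space $\mathcal N$ and the elements $\delta_z^3v_i-\gamma_{i,z}v_i$ generate a nuclear ideal. Lemma 11 applies to the quotient by this ideal. So $\delta_z$ is integral on $P'$ for $z\in Y^*$. The same then holds for $z\in(Y\cup\{v_i\})^*$, because the operators involving the $v_i$ generate a nilpotent ideal.

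By Proposition 10, there is an $m$ such that all $D$-polynomials with $m$ triples vanish on $P'$. By Schur–Weyl duality, the $\mu$-isotypic part of $M$ is spanned by values of $D$-polynomials that are alternating in sets of odd variables given by the columns of $\mu$. Such polynomials have $\mu_3$ triples. So $\mu_3<m$. ∎

## 7. Proof of Theorem A

### The upper bound

By linearization and extension of scalars, it suffices to treat $D$-polynomials over $\mathbb Q$. In particular, $C$ will not depend on $F$.

Let $U$ be the largest nuclear ideal of $\mathrm{Alt}$. It is a T-ideal. The variety $\mathcal V$ defined by $U^2$ is PI by (E2), and $U^2\cap D=0$ by Lemma 1. Take $p$, $S$ and $d$ for this variety as in Lemma 7, and let $m$ be the bound on $\mu_3$ from Proposition 12. None of these depends on $n$.

Let $f$ be a $D$-polynomial that is skew-symmetric in $k$ variables and is nonzero on some $n$-generated alternative algebra. Then $f$ has a nonzero value in the subalgebra of $\mathrm{Alt}$ generated by $n$ free generators. This value lies in $D$, so it is not in $U^2$. Thus $f$ is nonzero on an $n$-generated algebra in $\mathcal V$.

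Lemma 7 gives a constituent $\mathbb S_\mu(Z)$ of $D(S)$ with $\mu_1\le n$ and $|\mu|>k-d$. As $\mu$ has at most $p$ rows,
$$k-d<|\mu|\le 2n+pm .$$
So $c(n)\le2n+C$ with $C=d+pm$.

### The lower bound

Let $G$ be the Grassmann algebra on $\varepsilon,\varepsilon',\theta_0,\theta$ and $\xi_i,\eta_i,\theta_i,\theta_i'$ for $1\le i<n$. Let $B$ be the $G$-superalgebra that is free as a module on even $e,e'$ and odd $x,y$, with $G$ supercentral, and with products
$$e^2=e,\quad e'^2=e',\quad ex=xe'=x,\quad e'y=ye=y,$$
$$x^2=\varepsilon y,\quad y^2=\varepsilon'x,\quad xy=e,\quad yx=(1-\varepsilon\varepsilon')e'.$$
All other products of basis elements are zero, and $e+e'=1$. Modulo $\varepsilon,\varepsilon'$ this is the multiplication table of $M_{1|1}$. (Non-split extensions of alternative superalgebras were studied by Pisarenko [P].)

The nonzero associators of $e,x,y$ are
$$(e,x,x)=-(x,e,x)=(x,x,e)=\varepsilon y,\qquad (e,y,y)=-(y,e,y)=(y,y,e)=-\varepsilon'x,$$
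$$(x,x,y)=(x,y,x)=(y,x,x)=\varepsilon\varepsilon'x,\qquad(y,y,x)=(y,x,y)=(x,y,y)=-\varepsilon\varepsilon'y,$$
$$(x,x,x)=\varepsilon,\qquad(y,y,y)=\varepsilon'.$$
So $B$ is an alternative superalgebra, and $B_0$ is an alternative algebra.

Let $A\subseteq B_0$ be generated over $F$ by the $n$ elements $e+2e'$ and $\xi_ix+\eta_iy$. It contains the $2n$ elements
$$1,\quad e,\quad\xi_ix,\quad\eta_iy\qquad(1\le i<n).\tag8$$

For a variable $\zeta$ put
$$w_3=(\zeta,\zeta,\zeta),\quad w_4=w_3\zeta+\zeta w_3,\quad w_5=w_4\zeta-\zeta w_4,\quad u=\big((\zeta^2)^{n-3}w_5\big)\zeta .$$
In each monomial of $u$, replace the occurrences of $\zeta$ from left to right by $x_1,\dots,x_{2n}$, and then alternate. The result $f$ is a skew-symmetric $D$-polynomial of degree $2n$.

Put $p=\sum\theta_i\xi_i$, $q=\sum\theta_i'\eta_i$, $z=px+qy$ and $\zeta=\theta_0+\theta e+z$. Up to sign, $u(\zeta)$ is the product of all $2n$ of the $\theta$'s with the value of $f$ at the elements (8). So it suffices to show that $u(\zeta)\ne0$.

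The tables above give
$$w_3=p^3\varepsilon+q^3\varepsilon'+3pq\,\varepsilon\varepsilon'(px-qy)+3\theta(p^2\varepsilon y-q^2\varepsilon'x),$$
$$w_4=3\theta(p^3\varepsilon-q^3\varepsilon')+9pq\,\theta\varepsilon\varepsilon'z,\qquad w_5=18p^2q^2\,\theta\varepsilon\varepsilon' .$$
Modulo $\theta,\varepsilon,\varepsilon'$ we have $\zeta^2=pq$. Therefore
$$u(\zeta)=18(pq)^{n-1}\theta\varepsilon\varepsilon'\zeta=18(pq)^{n-1}\theta\varepsilon\varepsilon'\theta_0 ,$$
using $p^n=q^n=0$. This is nonzero, because
$$(pq)^{n-1}=\big((n-1)!\big)^2\prod_i\theta_i\xi_i\theta_i'\eta_i.$$
Hence $s(n)\ge2n$, and Theorem A is proved. ∎

I leave open whether $s(n)=c(n)=2n$ for all large $n$.
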